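\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\let\eps=\varepsilon
\let\mc=\mathcal
\DeclareMathOperator{\wt}{wt}

\title{Schur triples in randomly perturbed sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sparse sets of integers to which random integers are added. A set is \emph{Schur} if each of its $2$-colourings contains a monochromatic solution of $x+y=z$. For $\sqrt n\log^{300}n\le s\le n/2$, we prove that
\[
\min\big\{(n^7s^2)^{-1/16},\ (ns)^{-3/10},\ s^{-2/3}\big\}
\]
is the threshold for $A\cup[n]_p$ to be Schur, in the worst case over all sets $A\subseteq[n]$ of size~$s$. Apart from a polylogarithmic window at $s=\sqrt n$, this solves a problem of Das, Knierim, and Morris, and it shows that neither of their bounds is tight. The upper bound combines an analogue of the majority colour argument of Aigner-Horev, Hefetz, and Schacht for sparse seeds with a covering lemma for differences.
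\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ramsey properties of random sets of integers}
A \emph{Schur triple} is a solution of $x+y=z$ in positive integers, where $x=y$ is allowed. A red/blue colouring of a set is \emph{proper} if it has no monochromatic Schur triple, and a set with no proper colouring is \emph{Schur}. Let $[n]_p$ contain each element of $[n]$ independently with probability $p$. Graham, R\"odl, and Ruci\'nski~\cite{GRR} proved that $n^{-1/2}$ is the threshold for $[n]_p$ to be Schur. On the extremal side, Hu~\cite{Hu} showed that all subsets of $[n]$ with more than $\lceil 4n/5\rceil$ elements are Schur.

Between these two settings lie the \emph{randomly perturbed} sets $A\cup[n]_p$, where $A\subseteq[n]$ is a fixed \emph{seed}. For graphs, Ramsey problems of this kind go back to Krivelevich, Sudakov, and Tetali~\cite{KST}. They were taken further by Das and Treglown~\cite{DT} and by Powierski~\cite{Pow}, and were extended to hypergraphs by Aigner-Horev, Hefetz, and Schacht~\cite{AHS}. In all of these works the seed is dense.

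For the integers, Aigner-Horev and Person~\cite{AP} proved that $A\cup[n]_p$ is asymptotically almost surely (a.a.s.) Schur if $|A|=\Omega(n)$ and $p\gg n^{-2/3}$. Das, Knierim, and Morris~\cite{DKM} found the threshold for all seed sizes above $n/2$. For seeds of size $s$ with $\sqrt n\le s\le n/2$, they placed it between
\begin{equation}\label{eq:DKM}
(ns)^{-1/3}\qquad\text{and}\qquad (n^{13}s)^{-1/27}\log n,
\end{equation}
and posed the problem of closing this gap. We know of no later improvement of either bound.

\subsection{Main result}
Set
\[
\hat p=\hat p(n,s)=\min\big\{(n^7s^2)^{-1/16},\ (ns)^{-3/10},\ s^{-2/3}\big\}.
\]
The first term is the smallest for $s\le n^{11/14}$, the second for $n^{11/14}\le s\le n^{9/11}$, and the third for $s\ge n^{9/11}$.

\begin{theorem}[Main result]\label{thm:main}
Let $s=s(n)$ satisfy $\sqrt n\log^{300}n\le s\le n/2$.
\begin{enumerate}
\item[(a)] If $p\gg\hat p$, then for every sequence of $s$-element sets $A\subseteq[n]$, a.a.s.\ $A\cup[n]_p$ is Schur.
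\item[(b)] There is a sequence of $s$-element sets $A\subseteq[n]$ such that a.a.s.\ $A\cup[n]_p$ is not Schur whenever $p\ll\hat p$.
\end{enumerate}
\end{theorem}

For $s=n^\sigma$ with $1/2<\sigma<1$, this improves both bounds in~\eqref{eq:DKM} by a power of~$n$. For $s=O(\sqrt n)$ the threshold is $n^{-1/2}$, by~\cite{DKM,GRR}. In the remaining window $\sqrt n\ll s<\sqrt n\log^{300}n$ we determine it only up to a polylogarithmic factor: by monotonicity in $s$, it lies between $n^{-1/2}\log^{-38}n$ and $n^{-1/2}$.

Part~(a) resembles in its first step the argument of~\cite{AHS}, which in turn builds on~\cite{DT}. There, one first shows that a single colour takes up almost all of the seed. A tuple lemma then confines the tuples with a poor joint link to a small exceptional family, and the random edges force a monochromatic configuration outside this family. The regularity method behind these steps gives no information about a sparse seed, so our proof needs different tools. Two of them are presented next.

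\subsection{A majority lemma}
In the arithmetic setting, the translates of $A$ play the part of links and the sets $A\cap(A+t)$ that of joint links. As long as the latter are large enough, they yield a majority colour.

\begin{proposition}[Majority lemma]\label{prop:maj}
Let $A\subseteq[n]$ have size $s$ and let $s^2p\ge n\log^3n$. Then a.a.s.\ every proper colouring of $A\cup[n]_p$ gives at least $3s/4$ elements of $A$ the same colour.
\end{proposition}

For sparser seeds we reach a similar conclusion by means of containers (Claim~\ref{clm:cont}).

\subsection{A covering lemma for differences}
For $S,A\subseteq[n]$, let $G_S[A]$ be the graph on $A$ in which $a$ and $a'$ are adjacent if $|a-a'|\in S$. In a proper colouring, a difference of two blue elements cannot be blue. However, there are far too many candidates for the blue part of $A$ to allow a union bound. The following statement reduces their number.

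\begin{proposition}[Covering lemma]\label{prop:cover}
Let $n\ge3$ and $d\ge1$, and let $A,S\subseteq[n]$ with $|A|=s$. Suppose that $G_S[A]$ has at least $sd/4$ edges and maximum degree at most $2d$. Then there is a family $\mc Z$ of subsets of $S\cap(A-A)$ with the following properties.
\begin{enumerate}
\item[(D.1)] For every $Z\in\mc Z$ the graph $G_Z[A]$ has at least $sd/10$ edges.
\item[(D.2)] For every $j$, at most $(n+1)^{j\log n/d}$ members of $\mc Z$ have size $j$.
\item[(D.3)] If $B\subseteq A$ and $|A\setminus B|\le s/1000$, then $B-B$ contains a member of $\mc Z$.
\end{enumerate}
\end{proposition}

Its proof is a fingerprint argument in the tradition of Kleitman and Winston~\cite{KW}. A covering lemma of similar spirit for sets of small doubling is due to Alon and Pham~\cite{AlP}.

\subsection*{Organisation}
Section~\ref{sec:pre} contains our tools. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:one} and~\ref{sec:zero}, and the two propositions in Section~\ref{sec:props}. Section~\ref{sec:conc} lists some open questions.

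\subsection*{Notational remark}
Logarithms are natural, $n$ is large, and $f\ll g$ means $f=o(g)$. Throughout, $R=[n]_p$ and
\[
\ell=\log n,\quad N=np,\quad D=sp,\quad q=np^2,\quad \lambda=Dq,\quad M=\max\{\lambda,Nq^4\}.
\]
The first two terms of $\hat p$ arise from the identity
\begin{equation}\label{eq:M}
M\lambda^2p=\max\{\lambda^3p,\ \lambda^2q^5\}=\max\{n^3s^3p^{10},\ n^7s^2p^{16}\}.
\end{equation}
By monotonicity, we may assume $\hat p/\ell\le p\le\hat p\ell$ when proving Theorem~\ref{thm:main}. Since $\hat p\ge(ns)^{-1/3}$, the definition of $\hat p$ then gives
\begin{equation}\label{eq:basic}
q\le\ell^{-70},\qquad D\ge\ell^{100},\qquad Dp\le n^{-1/7}.
\end{equation}

\section{Preliminaries}\label{sec:pre}

\subsection{Sum-free sets}
We need two known results. Green's removal lemma~\cite{Green} states that a subset of $[n]$ with $o(n^2)$ Schur triples can be made sum-free by deleting $o(n)$ elements. Deshouillers, Freiman, S\'os, and Temkin~\cite{DFST} proved that a sum-free set $F\subseteq[n]$ with $|F|>2n/5+1$ consists of odd numbers or satisfies $\min F\ge|F|$.

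\begin{lemma}\label{lem:stab}
There is an $\eps\in(0,1/5)$ such that the following holds for large $n$. Let $\nu\in\{0,n\}$, let $a\in[n]$ satisfy $|a-\nu|\le\eps n$, and let $U$ consist of all $u\in[n]$ with $u\equiv a\pmod 2$ and $|u-\nu|\le n/2$. Suppose that $C\subseteq[n]$, that $[n]\setminus C$ has at most $\eps n^2$ Schur triples, and that at most $\eps n$ elements $y\in C$ satisfy $|y-a|\in C$. Then $|C\cap U|\le n/100$.
\end{lemma}

\begin{proof}
Here $o(\cdot)$ refers to $\eps\to0$. Outside a set of size $o(n)$, the map $y\mapsto|y-a|$ is an injection from $C$ into $[n]\setminus C$. Hence $|C|\le n/2+o(n)$. By the two results above, $C$ differs in $o(n)$ elements from the set of even numbers or from $[1,n/2]$. The last assumption forces $a$ to be odd in the first case, and $\nu=n$ in the second. In both cases $|C\cap U|=o(n)$.
\end{proof}

\subsection{Containers and random sets}
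Write $\Delta_j(\mc H)$ for the maximum number of edges of a hypergraph $\mc H$ that contain $j$ given vertices. We use the container theorem of Balogh, Morris, and Samotij~\cite[Theorem~2.2]{BMS} and of Saxton and Thomason~\cite{ST} in the following form. (It is trivial when $\mc H$ has at most $\eta E$ edges.)

\begin{theorem}[Container theorem]\label{thm:cont}
For all $\eta,K>0$ there is a $K'$ with the following property. Let $E>0$ and $1/n\le\tau\le1/K'$, and let $\mc H$ be a $4$-uniform hypergraph on $[n]$ with $\Delta_j(\mc H)\le K\tau^{j-1}E/n$ for all $j\in[4]$. Then there are at most $\exp(K'\tau n\ell)$ subsets of $[n]$, each spanning at most $\eta E$ edges, such that every independent set lies in one of them.\qed
\end{theorem}

Let $\mc F$ be a non-empty family of $k$-subsets of a finite set $\Omega$, with repetitions allowed. Put
\[
\mu=|\mc F|p^k,\qquad \beta=\max_{F\in\mc F}\ \sum_{F'\in\mc F,\ F'\cap F\neq\emptyset}p^{|F'\setminus F|},\qquad \Phi=\mu/\beta.
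\]
Janson's inequality~\cite[Theorem~2.18]{JLR} bounds the probability that the random subset $\Omega_p$ contains no member of $\mc F$ by $\exp(-\mu^2/\bar\Delta)\le\exp(-\Phi)$. Here $\bar\Delta$ is the expected number of ordered pairs of intersecting, possibly equal, members contained in $\Omega_p$. We combine this with a union bound over maximal disjoint subfamilies, as in Spencer~\cite{Spencer}.

\begin{lemma}\label{lem:greedy}
Let $1\le m\le\Phi/100$. Suppose that some collections of pairwise disjoint members of $\mc F$, including the empty one, are called admissible. Suppose also that for every admissible $\mc M$ with $|\mc M|<m$, at most $|\mc F|/4$ of the members disjoint from $\bigcup\mc M$ fail to extend $\mc M$ to an admissible collection. Then, with probability at least $1-\exp(-\Phi/8)$, the set $\Omega_p$ contains an admissible collection of size $m$.
\end{lemma}

\begin{proof}
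Mark the members of $\mc F$ independently with probability $1/\beta$, and call a member \emph{present} if it is marked and lies in $\Omega_p$. Let $\mc M$ be admissible with $|\mc M|<m$. At most $m\beta p^{-k}\le|\mc F|/4$ members meet $\bigcup\mc M$, so at least half of $\mc F$ extends $\mc M$. The expected number $\mu'$ of present extensions is at least $\Phi/2$, and the corresponding $\bar\Delta$ is at most $2\mu'$. By Janson's inequality, no extension is present with probability at most $\exp(-\Phi/4)$. This event is independent of the presence of $\mc M$. Hence the failure probability is at most
\[
\sum_{i<m}\frac{\Phi^i}{i!}\exp(-\Phi/4)\le(\mathrm e\Phi/m)^m\exp(-\Phi/4)\le\exp(-\Phi/8).\qedhere
\]
\end{proof}

The next lemma is a variant of the Alon--Roichman theorem~\cite{AR}. Its proof by matrix concentration follows Landau and Russell~\cite{LR}.

\begin{lemma}\label{lem:mix}
Fix $\gamma>0$ and let $B\subseteq[n]$ satisfy $p|B|\ge\ell^2$. With probability $1-n^{-\omega(1)}$, the graph $G_R[B]$ has maximum degree at most $2p|B|$, and every $X\subseteq B$ with $|X|\ge\gamma|B|$ spans at least $p|X|^2/4$ edges.
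\end{lemma}

\begin{proof}
The degree bound follows from Chernoff's inequality. Let $P_z$ be the adjacency matrix of $G_{\{z\}}[B]$ and let $P=\sum_{z\in R}P_z$. Row sums show that $\|P_z\|\le2$ and $\|\sum_zP_z^2\|\le2|B|$. The matrix Bernstein inequality~\cite[Theorem~1.4]{Tropp} therefore gives
\[
\mathbb P\big(\|P-\mathbb EP\|\ge t\big)\le2|B|\exp\Big(-\frac{t^2}{4p|B|+4t/3}\Big).
\]
Take $t=\gamma p|B|/4$. Outside this event, $2e(X)\ge p|X|(|X|-1)-t|X|\ge p|X|^2/2$.
\end{proof}

\section{Monochromatic Schur triples}\label{sec:one}

This section is devoted to Theorem~\ref{thm:main}(a).

\subsection{Large seeds}
Let $s\ge n^{9/11}$, so that $\tau=s^2p^3/2\to\infty$. For $a\in A$, let $T_a$ count the triangles of $G_R[A]$ that contain $a$ and have three distinct differences. Then $\mathbb ET_a=(1+o(1))\tau$. One given difference occurs in $O(s)$ potential triangles at $a$, and two given differences occur together in $O(1)$ of them. Hence the variance of $T_a$ is $O(s^3p^5+s^2p^3)=o(\tau^2)$. By Markov's inequality, a.a.s.\ $\sum_a|T_a-\tau|=o(s\tau)$.

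In this case there are $(1/3+o(1))s\tau$ such triangles, and any $s/4$ vertices meet at most $(1/4+o(1))s\tau$ of them. Since $s^2p\ge n^{12/11}$, Proposition~\ref{prop:maj} shows that a.a.s.\ every proper colouring gives the three vertices of some triangle the same colour. Its three differences then form a Schur triple in the other colour. So no proper colouring exists.

\subsection{Properties of the random set}
From now on let $s\le n^{9/11}$. In addition to~\eqref{eq:basic}, we have
\begin{equation}\label{eq:one}
M\lambda^2p\to\infty,\qquad \lambda^2q^3\ge\ell^{100},\qquad qs^2p^3\le n^{-1/12}.
\end{equation}
The first assertion follows from~\eqref{eq:M}. For the second, note that $\lambda^2q^3\ge q^{-2}$ if $s\le n^{11/14}$, and that otherwise $\lambda^2q^3=n^5s^2p^{12}\ge n^{1/11}$. The third follows from $p\le\ell(ns)^{-3/10}$.

Take $\eps$ from Lemma~\ref{lem:stab}. Either half of $A$ lies in $[1,\eps n]$, or some interval $(n'-\eps^2n,n']$ with $\eps n\le n'\le n$ contains $\Omega(s)$ elements of $A$. We pass to a subset of $A$, and in the second case from $[n]$ to $[n']$. This changes $s$ and $n$ by constant factors and preserves~\eqref{eq:basic} and~\eqref{eq:one}, which hold with room to spare. We may thus assume that all elements of $A$ have the same parity and lie within distance $\eps n$ of some $\nu\in\{0,n\}$. Let $U(\theta)$ be the set of elements of $[n]$ of that parity within distance $\theta n$ of $\nu$, and let $U=U(1/2)$.

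We use the following independent random subsets of $[n]$. The sets $S$ and $S''$ have density $p/10$, and $S'$ has density $p'=pq\ell^{-25}$. For each \emph{round} $0\le i\le2\ell$ there are nine sets of density $\alpha_ip/2$, where $\alpha_i=(i+12)^{-2}$. The densities sum to less than $p$, so we may assume that all these sets lie in $R$.

A.a.s.\ $|S|\le N$, $|S'|\le2np'$, and Lemma~\ref{lem:mix} holds for $G_S[A]$ and $G_{S'}[A]$ with $\gamma=1/1000$. Fix such $S$ and $S'$. Colourings are always colourings of $A\cup R$.

\begin{claim}\label{clm:cont}
There is a family $\mc C$ of $\exp(O(Nq\ell^{-24}))$ sets $C\subseteq[n]$ with $|C\cap U|\le n/100$, determined by $S'$, such that a.a.s.\ the following holds. In every proper colouring, one colour class contains all but at most $s/1000$ elements of $A$ and lies in a member of $\mc C$.
\end{claim}

\begin{proof}
Put $d=sp'$ and $E=n^2sd$. For $T\subseteq S'$, let $\mc H_T$ be the hypergraph on $[n]$ whose edges are the $4$-element sets
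\[
\{y_1,\ |y_1-a_1|,\ y_2,\ |y_2-a_2|\}\qquad\text{with } a_1a_2\in E(G_T[A]).
\]
Its degrees $\Delta_1,\dots,\Delta_4$ are $O(nsd)$, $O(nd)$, $O(d)$, and $O(1)$. Since $d\ge1$ and $(p')^3nsd=\lambda^2q^3\ell^{-100}\ge1$, Theorem~\ref{thm:cont} applies with $\tau=p'$ and a small constant $\eta$. Over all $T$ we obtain $\exp(O(Nq\ell^{-24}))$ containers. Let $\mc C$ consist of those with $|C\cap U|\le n/100$.

By Janson's inequality, $S''$ misses any given $\eps n^2$ Schur triples with probability $\exp(-\Omega(Nq))$. So a.a.s.\ $S''\setminus C$ has a Schur triple for every container $C$ whose complement has more than $\eps n^2$ of them. Likewise, a.a.s.\ $S''\not\subseteq C\cup C'$ for all $C,C'\in\mc C$, because $|U\setminus(C\cup C')|\ge n/5$.

Consider a proper colouring in which the set $B$ of blue elements of $A$ has size at least $s/1000$. Let $T$ be the red part of $S'$. If $y$ and $|y-a|$ are blue, then $a$ is red. No edge of $G_T[A]$ has two red ends, so the blue class is independent in $\mc H_T$. Let $C$ be its container. The set $S''\setminus C$ is red, and hence $[n]\setminus C$ has at most $\eps n^2$ Schur triples.

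All $\Omega(sd)$ edges of $G_{S'}[B]$ belong to $G_T[A]$. If every $a\in B$ had more than $\eps n$ elements $y\in C$ with $|y-a|\in C$, then $C$ would span $\Omega(\eps^2E)$ edges of $\mc H_T$. This is impossible for small $\eta$. Thus Lemma~\ref{lem:stab} gives $C\in\mc C$.

The same reasoning applies to red. As no two members of $\mc C$ cover $S''$, only one colour can occur on $s/1000$ elements of $A$.
\end{proof}

Fix a large absolute constant $\kappa$. Call $Y\subseteq[n]$ \emph{generic} if, for all $x_1,x_2$, there are at most $\kappa$ quadruples $(y_1,a_1,y_2,a_2)$ with distinct $y_1,y_2\in Y$, with $a_1a_2\in E(G_S[A])$, and with $|y_k-a_k|=x_k$ for $k=1,2$. For a random set $Q$ of one of the rounds, let $R_Q$ be the union of all our other random sets, and let $W_Q=(R_Q+R_Q)\cup(R_Q-R_Q)$.

\begin{claim}\label{clm:generic}
A.a.s.\ all the sets $Q\cap W_Q$ are generic.
\end{claim}

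\begin{proof}
By Chernoff's inequality, a.a.s.\ $|R|\le2N$ and $|R\cap(A+t)|\le2D$ for all $t$. (We include in our choice of $S$ and $S'$ that this still holds a.a.s.\ after they are fixed.) Condition on any $R_Q$ that obeys these bounds. Then $|W_Q\cap(A+t)|\le8ND=8sq$ for all $t$.

Fix $t_1,t_2\in[-n,n]$. The pairs $y_1\ne y_2$ with $y_1\in W_Q$ and $\{y_1+t_1,y_2+t_2\}\in E(G_S[A])$ form a graph with $O(sqD)$ edges and maximum degree $O(D)$. By~\eqref{eq:basic} and~\eqref{eq:one}, the probability that $Q$ spans a matching or a star with $60$ edges in this graph is at most
\[
O(sqDp^2)^{60}+n\cdot O(Dp)^{60}=O(n^{-5}).
\]
Otherwise $Q$ spans $O(1)$ edges. A union bound over $t_1$, $t_2$, and $Q$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a) for $s\le n^{9/11}$}
We name the colours so that the class given by Claim~\ref{clm:cont} is blue. We first find $\Omega(M)$ blue elements in $U$. We then show that $m$ blue elements force about $m^2\lambda^2p$ further ones. By~\eqref{eq:one}, their number grows until no member of $\mc C$ can hold them.

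Apply Proposition~\ref{prop:cover} to $A$ and $S$ with $d=D/10$. By Claim~\ref{clm:cont} and~(D.3), it suffices to show that a.a.s.\ there is no proper colouring in which some $Z\in\mc Z$ is red and the blue class lies in some $C\in\mc C$.

Fix $Z\in\mc Z$ and put $j=|Z|$. Then $D/100\le j\le N$, and the elements of $Z$ are even and at most $n/5$. For a small constant $c>0$, set
\[
w=\lambda\ell^{-20},\quad m^*=Nq\ell^{-23},\quad m_0=\big\lceil\min\{m^*,\ c\max\{jq,Nq^4\}\}\big\rceil,\quad m_i=2^im_0.
\]
Let $r<2\ell-1$ be the first index with $m_r\ge m^*$. Since $jq=\lambda j/D$ and $m^*\lambda^2p=\lambda^2q^2\ell^{-23}\ge\ell^{77}$, we get from~\eqref{eq:one} that
\begin{equation}\label{eq:m0}
m_0\ge\ell^3j/D\qquad\text{and}\qquad m_0\lambda^2p\to\infty,
\end{equation}
uniformly in $Z$.

Let $\theta_i=1/3-1/(i+12)$ and $U_i=U(\theta_i)$, and let $I_i$ consist of the $\lceil\alpha_in/3\rceil$ smallest elements of $U_i$. If $u\in I_i$ and $x\le\theta_{i-1}n$ is positive and even, then $u+x\in U_i$.

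Call $Y\subseteq[n]$ \emph{spread} if there are sets $A_y\subseteq A\setminus\{y\}$ of size at least $39s/40$, for $y\in Y$, such that every integer has at most $w$ representations $|y-a|$ with $y\in Y$ and $a\in A_y$. Subsets of spread sets are spread. If $Y$ is spread, then only $O(|Y|s/w)$ integers have more than $w-2$ representations. We can add $y'$ to $Y$ unless $|y'-a|$ is zero or one of these integers for more than $s/40$ values of $a$. Since $m^*s/w=n\ell^{-3}$, double counting shows:
\begin{equation}\label{eq:spread}
\parbox{0.8\textwidth}{if $Y$ is spread and $|Y|=O(m^*)$, then $Y\cup\{y'\}$ is spread for all but $O(n\ell^{-3})$ integers $y'\in[n]$.}
\end{equation}

In round $i\le r$ we construct a family $\mc Y_i$ of at most $\exp(10m_i)$ spread $m_i$-subsets of $U_i$. Each of them lies in some $Q\cap W_Q$, and in every proper colouring with $Z$ red, one of them is blue.

Each round uses a family of tuples called \emph{gadgets}, in which certain positions are the \emph{tips}. A gadget \emph{appears} if, for every $k$, its $k$th entry lies in the $k$th random set of the round. Gadgets are thus subsets of $\Omega=[n]\times[9]$. A collection of disjoint gadgets is admissible if, for each tip position, the entries in that position form a spread set. In each of the rounds $0,\dots,r$, a given tip takes a given value in at most a $1/|I_i|=O(\ell^2/n)$ fraction of the gadgets. So~\eqref{eq:spread} verifies the extension hypothesis of Lemma~\ref{lem:greedy}.

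\subsubsection*{Round $0$}
If $jq\ge Nq^4$, the gadgets are the pairs $(u,u+z)$ with $u\in I_0$ and $z\in Z$. Both entries are tips. Here $\mu=\Omega(jq)$ and $\beta\le1+2jp=O(1)$.

Otherwise we use the \emph{wickets} of~\cite{DKM}. These are the tuples $(x_k,u_k,u_k+x_k)_{k\in[3]}$, where $x_1,x_2\le n/10$ are even, $x_3=x_1+x_2$, and $u_k\in I_0$. The tips are the entries $u_k$ and $u_k+x_k$, and $\mu=\Omega(n^5p^9)=\Omega(Nq^4)$. To bound $\beta$, fix an entry shared with a given wicket. Go through the four Schur triples in such an order that each has exactly one entry already chosen. Each triple contributes a factor of at most $np^2+2$, so $\beta=O(1)$.

In both cases, if $Z$ is red then every gadget that appears has a blue tip. For a wicket this is because some $x_k$ is red. For small $c$, Lemma~\ref{lem:greedy} yields an admissible collection of $6m_0$ gadgets with probability at least $1-\exp(-m_0)$. At least $m_0$ of them have a blue tip in the same position. Let $\mc Y_0$ consist of the at most $6\cdot2^{6m_0}$ possible sets of $m_0$ such tips. Every tip is a sum or a difference of elements of two other random sets, as required.

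\subsubsection*{Round $i$, for $1\le i\le r$}
Fix a generic $Y\in\mc Y_{i-1}$ and put $m=m_{i-1}$. A \emph{core} is a quadruple $(y_1,a_1,y_2,a_2)$ with distinct $y_1,y_2\in Y$, with $a_k\in A_{y_k}$, and with $a_1a_2\in E(G_Z[A])$. For given $y_1,y_2$, there are at least $sd/5-2\cdot(s/40)\cdot2d=sd/10$ choices of $(a_1,a_2)$. So there are $\Theta(m^2sD)$ cores. For every core and all $u_1,u_2\in I_i$, form the gadget
\begin{equation}\label{eq:gadget}
(x_1,\ u_1,\ u_1+x_1,\ x_2,\ u_2,\ u_2+x_2),\qquad\text{where } x_k=|y_k-a_k|.
\end{equation}
Its tips are the four entries other than $x_1$ and $x_2$, and they lie in $U_i$.

Suppose that this gadget appears, that $Z$ is red, and that $Y$ is blue. Since $|a_1-a_2|$ is red, some $a_k$ is blue. Then $x_k$ is red, and so $u_k$ or $u_k+x_k$ is blue.

We have $\mu=\Omega(\alpha_i^8m^2sDn^2p^6)=\Omega(\alpha_i^8m^2\lambda^2p)$. To bound $\beta$, fix a gadget and sort the cores by how many of its entries $x_1,x_2$ they reproduce.
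\begin{itemize}
\item At most $\kappa$ cores reproduce both, as $Y$ is generic. Each contributes $O(1)$.
\item $O(wDm)$ cores reproduce exactly one, as $Y$ is spread. Each contributes at most $(1+q)p(q+2p)=O(pq)$.
\item Each remaining core contributes $O(p^3q)$, since a tip has to be shared.
\end{itemize}
Thus $\beta=O(1+wm\lambda p+m^2\lambda^2p/N)$. As $m=O(m^*)$, it follows that
\begin{equation}\label{eq:Phi}
\Phi=\Omega\big(\alpha_i^8\,m\cdot\min\{m\lambda^2p,\ \ell^{20}\}\big).
\end{equation}
Now $2^i\alpha_i^8=\Omega(1)$ and $\alpha_i^8=\Omega(\ell^{-16})$. So~\eqref{eq:m0} gives $\Phi/m\to\infty$, uniformly in $i$ and $Z$.

By Lemma~\ref{lem:greedy} and a union bound, with probability at least $1-\exp(-m_i)$ an admissible collection of $4m_i$ gadgets appears for every generic $Y\in\mc Y_{i-1}$. On the event of Claim~\ref{clm:generic}, all members of $\mc Y_{i-1}$ are generic. As in round~$0$, each $Y$ gives at most $4\cdot2^{4m_i}$ possible sets of $m_i$ blue tips in a common position. These sets form $\mc Y_i$.

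\subsubsection*{Round $r+1$}
Fix a generic $Y\in\mc Y_r$ and a set $C\in\mc C$. Use the gadgets~\eqref{eq:gadget} again, but let $u_k$ range over all integers with $u_k,u_k+x_k\in U\setminus C$. Since $x_k\le n/3$ and $|C\cap U|\le n/100$, there are at least $n/20$ such integers. So~\eqref{eq:Phi} remains valid with $m=m_r$, and it gives $\Phi=\Omega(m^*\ell^4)$. On the other hand, $|\mc Y_r||\mc C|=\exp(O(m^*))$.

By Janson's inequality, with probability at least $1-\exp(-m_0)$ a gadget appears for every such pair $(Y,C)$. In a proper colouring with $Z$ red, some $Y\in\mc Y_r$ is blue. For every $C\in\mc C$, the corresponding gadget then has a blue tip outside $C$.

Apart from the failure of Claim~\ref{clm:generic}, the rounds fail for a given $Z$ with probability at most $3\exp(-m_0)$. By~(D.2) and~\eqref{eq:m0}, the sum over all $Z\in\mc Z$ is at most
\[
\sum_{D/100\le j\le N}3(n+1)^{10j\ell/D}\exp(-\ell^3j/D)=o(1).
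\]
This proves Theorem~\ref{thm:main}(a).\qed

\section{Proper colourings below the threshold}\label{sec:zero}

We turn to Theorem~\ref{thm:main}(b). If $s>n/6$, take $s$ odd numbers for $A$ and colour them red. A.a.s.\ $R$ is sum-free, so $R\setminus A$ may be coloured blue.

Otherwise choose an odd prime $h\in[n/(4s),n/(2s)]$. Then $[n]$ contains at least $s$ odd multiples of $h$. Replace $s$ by $\lceil n/h\rceil$ and $n$ by $h\lceil n/h\rceil$, which changes $\hat p$ by a constant factor. It now suffices to treat the case in which $n=hs$ and $A$ is the set of all odd multiples of $h$ in $[n]$. From $p\ll\hat p$, together with~\eqref{eq:M} and~\eqref{eq:basic}, we obtain
\begin{equation}\label{eq:zero}
M\lambda^2p=o(1),\quad \lambda q^3\le\sqrt q,\quad M/h=\max\{s^2p^3,\lambda q^3\}=o(1),\quad Mp\le\ell^{-6}.
\end{equation}

\subsection{Outline of the proof}
We would like to colour $A$ blue and the other odd numbers red. This fails near certain rare configurations. We collect these into small tree-like \emph{blocks}, inside which odd numbers may be blue. Interacting blocks are merged, much as in the rectangle process of Aizenman and Lebowitz~\cite{AL}. First moment estimates show that the blocks stay small and that the remainder is easy to colour.

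Let $Z=R\cap2h\mathbb Z$, $\tilde Z=Z\cup(-Z)$, and $V=R\setminus h\mathbb Z$. A.a.s.\ $V$ has no solution of $2x=z$, and $Z$ has the following properties.
\begin{enumerate}
\item[(Z.1)] $Z$ is sum-free and $|\tilde Z|\le2D$.
\item[(Z.2)] Every non-zero integer is a sum of two elements of $\tilde Z$ in $O(1)$ ways.
\item[(Z.3)] For all odd $k\le2\ell$, at most $\ell^2(4D)^k/s$ tuples in $\tilde Z^k$ have sum zero.
\end{enumerate}
Indeed, (Z.1) follows from $s^2p^3=o(1)$ and Chernoff's inequality. A given non-zero integer has ten disjoint representations, each using two distinct elements of $Z$, with probability $O(Dp)^{10}=o(1/n)$. This gives~(Z.2). For~(Z.3), fix the signs and the partition of $[k]$ by absolute value. Some class has odd size, and its value is determined by the others. So a partition with $i$ classes contributes at most $D^i/s$ to the expectation. The total is at most $2^k(D+k)^k/s$, and Markov's inequality applies. We fix such a set $Z$, noting that $V$ is independent of it.

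We regard the elements of $V$ also as variables. A \emph{triple} is a Schur triple $\{x,y,x+y=v\}$ in $V$, and its \emph{form} is $x+y-v$. A pair $e=vv'$ of distinct elements of $V$ is \emph{allied} if $h$ divides $v+v'$ or $v-v'$. Only one of these can hold, and the corresponding form, defined up to sign, is denoted by $f_e$. The pair is a \emph{twin} if $|f_e|\in Z$ and a \emph{link} if $|f_e|\in A$. The ends of a twin have the same parity, and the ends of a link have different parities.

A \emph{relation} between two possibly equal links $e,e'$ is a non-zero form $f_e\pm f_{e'}$ whose value is $0$ or lies in $\tilde Z$. It is an \emph{equality} in the first case and a \emph{conflict} in the second. A link is blue (red) if both its ends are. It suffices to colour $V$ so that
\begin{enumerate}
\item[(C.1)] no triple and no twin is monochromatic,
\item[(C.2)] there is no equality between a blue link and a red link, and
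\item[(C.3)] there is no conflict between blue links.
\end{enumerate}
Given such a colouring, make $Z$ red, and make $a\in A$ red exactly if $a=|f_e|$ for a blue link $e$. A Schur triple has zero, one, or three entries divisible by $h$. The first two types are not monochromatic by~(C.1) and~(C.2), and the last by~(Z.1) and~(C.3).

\subsection{Patterns and blocks}
A \emph{hyperforest} is a hypergraph with edges of size two or three whose incidence graph is acyclic. A \emph{hypertree} is a connected hyperforest.

\begin{fact}\label{fact:leaf}
Assign to each edge of a hyperforest a linear form, over some field, whose support is that edge. These forms are independent. A non-trivial combination of them with support of size $k\le3$ uses the edges of a single hypertree, and at most $k-2$ of these edges have size three.
\end{fact}

\begin{proof}
The support contains every vertex that lies in exactly one used edge. A component of used edges, of which $t$ have size three, has at least $t+2$ such vertices.
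\end{proof}

A \emph{pattern} consists of $k$ variables, $\sigma$ \emph{exact} forms that are independent over $\mathbb Q$, and $\sigma'$ \emph{modular} forms that are independent over $\mathbb F_h$. Among the exact forms, $c$ are \emph{labelled}. A \emph{copy} is an injection of the variables into $V$ under which the modular forms vanish modulo $h$, the labelled forms take values in $\tilde Z$ (the \emph{labels}), and the other exact forms vanish. The \emph{weight} of the pattern is
\[
\wt=N^kh^{-\sigma'}s^{-\sigma}D^c.
\]
For prescribed labels there are at most $h^{k-\sigma'}$ choices of residues modulo $h$, and then at most $s^{k-\sigma}$ choices of integers. So the expected number of copies with these labels is at most $\wt/D^c$. By~(Z.1), the expected number of all copies is at most $2^c\wt$. Triples and twins always supply both an exact and a modular form, and twins and conflicts are labelled.

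The components of the hypergraph of triples and twins on $V$, including isolated vertices, are called \emph{pieces}.

\begin{claim}\label{clm:pieces}
A.a.s.\ every piece is a hypertree with at most one twin and at most $\ell$ elements.
\end{claim}

\begin{proof}
A hypertree with $t$ triples and $i\le2$ twins has weight $Nq^t(Dp)^i$, and there are $2^{O(t+1)}$ such patterns. Those with $i=2$ have total weight $O(ND^2p^2)=O(qs^2p^3)=o(1)$. Those with more than $\ell$ elements also have total weight $o(1)$.

It remains to exclude a hypertree with $i\le1$ and a further edge that meets it at least twice. If this edge has a new element, it multiplies the weight by $N/n=p$. Suppose that it has none. By Fact~\ref{fact:leaf}, if its form depended on the earlier ones, it would be a triple whose form combines one earlier triple with the twin. Its value would then be non-zero, which is absurd. So it gives a new exact form, which multiplies the weight by at most $D/s=p$. The total weight is $O(Np)=o(1)$.
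\end{proof}

A \emph{block} $B$ is a union of pieces, together with some allied pairs, called \emph{ties}, and some \emph{chosen} relations, subject to two conditions.
\begin{enumerate}
\item[(B.1)] The ties and twins form a forest on $B$, whose components are called \emph{cells}. Each link of a chosen relation lies inside a cell.
\item[(B.2)] The triples and the chosen relations form a hypertree on the set of cells. Here a triple joins the three distinct cells of its elements, and a relation joins the two distinct cells of its links.
\end{enumerate}
The pattern of $B$ consists of its triples and twins, its ties as modular forms, and its chosen relations as exact forms. The modular forms are independent by Fact~\ref{fact:leaf}. For the exact forms, note that the twins are disjoint and that the form of a link is non-zero modulo the twin forms. When the hypertree is traversed, each edge involves a new cell. So the exact forms are independent. For the same reason, every solution of the homogeneous exact equations on a subtree of cells extends to all of $B$.

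A chosen relation is \emph{cheap} if both its links are ties, and \emph{expensive} otherwise. Let $\xi(B)$ be the number of expensive relations. For some absolute constant $K\ge1$, there are at most $K^kk^{4\xi}$ patterns of blocks with $k$ elements and $\xi$ expensive relations. Indeed, join each triple, twin, and tie to its elements, and each cheap relation to its two ties. This gives a forest on $O(k)$ nodes, decorated with signs. Each expensive relation is then specified in $O(k^4)$ ways.

Put $\delta=1/(100K)$ and $m=\delta^{-9}M$. Let $m_B=\delta^{-9}\lambda$ if $B$ has a twin, and $m_B=m$ otherwise. Call $B$ \emph{rare} if
\[
\wt(B)\le m_B\,\delta^{|B|}\ell^{-5\xi(B)}.
\]
Summing over $\xi$, we find that for $k\le100\ell$,
\begin{equation}\label{eq:rare}
\parbox{0.8\textwidth}{the patterns of rare blocks with $k$ elements have total weight $O(m100^{-k})$, and those with a twin have total weight $O(\lambda100^{-k})$.}
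\end{equation}
In particular, a.a.s.\ every rare block with at most $100\ell$ elements has at most $\ell$ elements. We assume this from now on.

A piece with a twin or with at least four triples is a rare block, by the weight computed in Claim~\ref{clm:pieces}. Consider the families of disjoint rare blocks, each of size at most $\ell$, that cover all such pieces. Choose one that covers as many elements as possible and, subject to this, has as few blocks as possible. The covered elements of $V$ are \emph{inner}, and the others are \emph{outer}. The next two claims only exclude copies of certain patterns, so they hold whichever family is chosen.

\begin{claim}\label{clm:inner}
A.a.s.\ every relation between links $e,e'$ with inner ends is of one of the following kinds.
\begin{enumerate}
\item[(i)] A chain of chosen relations leads from $e$ to $e'$. The number of conflicts in it is even if the given relation is an equality, and odd if it is a conflict.
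\item[(ii)] The relation is a conflict, and chains of chosen equalities lead from $e$ and $e'$ to links $uv$ and $uv'$, where $vv'$ is a twin. These chains may be empty.
\end{enumerate}
\end{claim}

\begin{proof}
We first show that allied inner elements share a cell. If they were in different blocks, a tie would merge these into one rare block, because $m/h\le1$. If they were in different cells of one block, they would give a new modular form by Fact~\ref{fact:leaf}. By~\eqref{eq:rare}, this has probability $O(m/h)=o(1)$.

Similarly, $e$ and $e'$ lie in the same block $B$. Otherwise the relation would merge two blocks into a rare one, because $mp\le\ell^{-5}$. Moreover, the relation lies in the span of the exact forms of $B$, except with probability $O(mp)$.

Let $\Gamma_0,\dots,\Gamma_r$ be the path of cells from $e$ to $e'$. The path enters $\Gamma_i$ through a form $f_i$ and leaves through a form $g_i$. Here $f_0=f_e$ and $g_r=f_{e'}$, and each of the other forms is a variable of a triple or the form of a link of a chosen relation. Call a triple on the path a \emph{break}, and likewise a cell in which $f_i$ and $g_i$ are not proportional modulo the twin forms.

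Suppose that there is a break, and consider the last one. Assign zero to all cells before it. If the break is a cell $\Gamma_i$, assign values with $f_i=0$ and $g_i=1$. If it is a triple leading to $\Gamma_i$, take $f_i=1$ and balance the triple in its third cell. Extend this to a solution of the homogeneous exact equations of $B$. There are no later breaks, so this solution has $f_e=0$ and $f_{e'}\ne0$. This contradicts the fact that the relation lies in the span.

So there is no break. The path consists of relations, and in each cell the second link arises from the first by replacing zero, one, or two ends with their twin partners. The form $f_e$ is not in the span of the exact forms, again because solutions extend. It follows that the given relation is a signed sum of the relations on the path and the twins just used, each taken once. Its value is therefore a signed sum of the labels of a set $I$ of labelled forms. We show that a.a.s.\ no rare block of size $k\le\ell$ has a set $I$ and signs for which
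\begin{enumerate}
\item[($\alpha$)] the block has a twin, $|I|\ge2$, and the sum lies in $\tilde Z\cup\{0\}$; or
\item[($\beta$)] $|I|$ is odd and the sum is zero, or $|I|$ is even and the sum lies in $\tilde Z$.
\end{enumerate}
If the pattern has $c\le k$ labelled forms, there are $3^c$ choices of $I$ and the signs. For~($\alpha$), fix all labels except two in $I$. By~(Z.2), for all but one value of the first there are $O(1)$ values of the second. So there are $O((2D)^{c-1})$ labellings, and by~\eqref{eq:rare} the probability is $O(\lambda/D)=O(q)$. For~($\beta$), property~(Z.3) leaves $O((4D)^c\ell^2p)$ labellings, so the probability is $O(m\ell^2p)=o(1)$.

If no twin is used, then the failure of~($\beta$) gives~(i). If a twin is used, then the failure of~($\alpha$) gives $|I|=1$, which is~(ii).
\end{proof}

Consider a set of $j\in[5]$ relations. Suppose that the ends of their links meet $b\ge1$ blocks of our family and $g$ outer pieces. Let these pieces contain $t$ triples in total, and let $c$ of the relations be conflicts. We call the set an \emph{extension} if
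\begin{enumerate}
\item[(E.1)] the blocks and pieces are connected, where each relation joins all those that meet its links;
\item[(E.2)] the $j$ relations and the forms of the $t$ triples are independent after all inner variables are set to zero; and
\item[(E.3)] one of the following holds: (a) $g+c\le2j$; (b) $g+c=2j+1$ and $j+t\ge4$; (c) $j=c=1$, $g=t=2$, and each of the two links has exactly one inner end.
\end{enumerate}

\begin{claim}\label{clm:ext}
A.a.s.\ there is no extension.
\end{claim}

\begin{proof}
Let $B_1,\dots,B_b$ be the blocks of an extension. Note that $b\le20$, that $g\ge1$ by~(E.2), and that the outer pieces have $O(1)$ elements. Put $\theta=q^{j+t}D^{g+c-2j}$. In cases~(a) and~(b), we have $\theta\le\max\{q,\lambda q^3\}\le\ell^{-35}$. In case~(c), we have $\theta=\lambda q^2$ and $\theta m/h=m\lambda^2p$. So by~\eqref{eq:zero}, in all cases
\begin{equation}\label{eq:theta}
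\theta m/h=o(1).
\end{equation}

Among the links of the extension, choose a maximal set that forms a forest on the $b+g$ blocks and pieces, and declare its members to be ties. By~(E.1), this forest has at most $j+1$ components. So there are at least $b+g-j-1$ new ties.

Suppose first that there are exactly $j+1$ components and that every link of the extension now lies inside a cell. Then the $j$ relations join the components in a tree, and we obtain a block $B$ of weight
\begin{equation}\label{eq:weight}
N^gq^th^{-(b+g-j-1)}s^{-j}D^c\prod_{i=1}^b\wt(B_i)=\theta h\prod_{i=1}^b\frac{\wt(B_i)}h.
\end{equation}
Here we used $N=hD$ and $q=hD^2/s$. In cases~(a) and~(b), the block $B$ is rare because $\theta=o(\ell^{-25})$. In case~(c), two components force $b=2$, and both links are ties. The new relation is then cheap, and $B$ is rare by~\eqref{eq:theta}. Since $|B|\le100\ell$, we have $|B|\le\ell$. This contradicts the choice of our family.

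Otherwise there is either a further tie, or a link whose ends lie in different cells. By Fact~\ref{fact:leaf}, either gives one more independent modular form. The exact forms are independent by~(E.2). So we have a copy of a pattern whose weight is at most $1/h$ times~\eqref{eq:weight}. Given the patterns of the blocks, there are $O((\sum_i|B_i|)^{20})$ such patterns. By~\eqref{eq:rare} and~\eqref{eq:theta}, the expected number of copies is $O(\theta(m/h)^b)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}
Assume the conclusions of the three claims. We write links as $xy$ with $x$ even and $y$ odd.

\subsubsection*{Step I: Colouring the inner elements}
A cell can be coloured so that no twin is monochromatic, even if the colour of one element, or the colours of both ends of one link, are prescribed. Traversing the hypertree of each block, we can therefore achieve~(C.1) together with the following. The two links of a chosen equality are either both blue or both not blue, and exactly one link of a chosen conflict is blue. By Claim~\ref{clm:inner}, conditions~(C.2) and~(C.3) then hold for links with inner ends.

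\subsubsection*{Step II: Colouring the outer elements}
A \emph{junction} is a set $\{x,x',y'\}$ of three outer elements such that, for some inner $y$, there is an equality between links $xy$ and $x'y'$. Fix one such equality for each junction. A junction has exactly one odd element, so it is not a triple. Consider the hypergraph of junctions and outer triples, and call a component \emph{active} if it contains a triple.

We claim that every active component is a hypertree with at most three edges, and that it consists of $2j+1$ pieces if it has $j$ junctions. Start with a piece that contains a triple. Repeatedly add an unused junction that meets the current set, together with the pieces that it meets. As long as each junction brings two new pieces, we have a hypertree with $g=2j+1$. Then $j+t\le3$, since otherwise the equalities form an extension of type~(b). Suppose that some junction brings at most one new piece. By Fact~\ref{fact:leaf}, its form on the outer variables is independent of the earlier junctions and of the triples. We then have an extension of type~(a), which is impossible. This proves the claim.

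Colour all odd outer elements and all inactive components red. In an active component, identify the two even elements of each junction. Call a resulting class \emph{forced} if it meets a triple with two odd elements. The triples with three even elements form a hyperforest on the classes. Their number and the number of forced classes add up to at most three.

We colour the classes so that forced classes are blue and no triple of even elements is monochromatic. If at most one class is forced, this can be done greedily. Otherwise there is at most one such triple. If there is one, it has a class that is not forced, and we make this class the only red one. Now~(C.1) holds throughout $V$, and the two even elements of every junction have the same colour.

\subsubsection*{Step III: Verifying (C.2) and (C.3)}
If a link $xy$ is blue, then $y$ is inner, and $x$ is inner or lies in an active component. Each violation considered below is a relation with one or two outer variables. By Fact~\ref{fact:leaf}, such a relation satisfies~(E.2) together with the equalities of any active components.

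Suppose that there is an equality between a blue link $xy$ and a red link $x'y'$. By Step~I, one of $x,x',y'$ is outer. Not all three are outer, since $x$ and $x'$ would then lie in a junction and have the same colour. If $x$ is inner, the equality alone is an extension of type~(a). If $x$ is outer, add the equality to those of the component of $x$. It brings at most one new piece, so we again get an extension of type~(a). This proves~(C.2).

Suppose that there is a conflict between blue links $xy$ and $x'y'$. By Step~I we may assume that $x$ lies in an active component $J$. The variable $x$ does not cancel in the conflict, for otherwise $yy'$ would be a blue twin. If $x'$ is inner or lies in $J$, then the conflict and the equalities of $J$ form an extension with $g+c=2j$. If $x'$ lies in another active component $J'$, take the conflict and the equalities of both $J$ and $J'$. Then $j\le5$, $t\ge2$, and $g+c=2j+1$, so this is an extension of type~(b) or~(c). This proves~(C.3), and with it Theorem~\ref{thm:main}(b).\qed

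\section{Proofs of the majority and covering lemmata}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{prop:maj}]
For $|t|<n$, put $A_t=A\cap(A+t)$. A.a.s.\ Lemma~\ref{lem:mix} holds with $\gamma=1/32$ for all $A_t$ of size at least $s^2/(64n)$. Suppose that in some proper colouring both the red part $A'$ and the blue part $A''$ of $A$ have size at least $s/4$. Put $X_t=A'\cap(A''+t)\subseteq A_t$. Since $\sum_t|X_t|\ge s^2/16$ and $\sum_t|A_t|=s^2$, some $t$ satisfies
\[
|X_t|\ge\frac{|A_t|}{32}+\frac{s^2}{64n}.
\]
Hence there are $a,a'\in X_t$ with $a-a'\in R$. This element is the difference of the red elements $a$ and $a'$. It is also the difference of the blue elements $a-t$ and $a'-t$. So it can have neither colour.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
For $z\in S\cap(A-A)$, let $E_z$ be the edge set of $G_{\{z\}}[A]$, which is a disjoint union of paths. Put $r(z)=|E_z|$. Given $B$ as in~(D.3), start with $T=\emptyset$ and process these $z$ in a fixed order of non-increasing $r(z)$.
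\begin{itemize}
\item If at least half of the edges in $E_z$ meet $T$, \emph{discard} $z$.
\item Otherwise, if $z\in B-B$, \emph{accept} $z$.
\item Otherwise, \emph{record} $z$. By a fixed rule that does not depend on $B$, choose a matching of at least $r(z)/4$ edges of $E_z$ that avoid $T$. Add its vertices to $T$.
\end{itemize}
The chosen edges are disjoint and each has an end outside $B$. So $|T|\le s/500$, and the recorded elements satisfy $\sum r(z)\le s/250$. The discarded elements satisfy $\sum r(z)\le4d|T|\le sd/125$. Hence the accepted elements $z_1,z_2,\dots$ satisfy $\sum_ir(z_i)\ge sd/5$.

Let $j_0$ be minimal with $\sum_{i\le j_0}r(z_i)\ge sd/10$. Then also $\sum_{i\ge j_0}r(z_i)\ge sd/10$. Since $\sum_{i\le n}1/i\le2\ell$, some $j\ge j_0$ has $r(z_j)\ge sd/(20j\ell)$. Put $Z=\{z_1,\dots,z_j\}$, and let $\mc Z$ be the family of all sets obtained in this way. Properties~(D.1) and~(D.3) are immediate.

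The set $Z$ is determined by $j$ and the elements recorded before $z_j$. Each of these has $r(z)\ge r(z_j)$, so their number is at most $s/(250r(z_j))\le j\ell/d$. This gives~(D.2).
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The window at $\sqrt n$}
The exponent $300$ in Theorem~\ref{thm:main} has not been optimised. Both halves of our proof need $q$ to be at most a negative power of $\log n$. We expect, but have not proved, that $(n^7s^2)^{-1/16}$ remains the threshold all the way down to $s=\sqrt n$.

\subsection{Further research}
Aigner-Horev and Person~\cite{AP} asked for the perturbed thresholds of other partition regular systems. Theorem~\ref{thm:main} shows that for sparse seeds even $x+y=z$ has two changes of behaviour strictly between $\sqrt n$ and $n$. It would be interesting to know what replaces them for $x_1+\dots+x_k=z$. It would also be interesting to describe the seeds for which the threshold $\hat p$ is attained.

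\end{document}
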